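\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage{hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\PS}{\textsc{Planar Support}}
\newcommand{\Hyp}{\mathcal H}
\newcommand{\Ver}{\mathcal V}
\newcommand{\Ed}{\mathcal E}

\title{Well-Formed Separator Sequences from Tripods,\\
with a Short Proof of the Kernel for Planar Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Van Bevern, Kanj, Komusiewicz, Niedermeier, and Sorge proved that every
$n$-vertex $r$-outerplanar triangulated disk has a well-formed separator
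sequence of width at most~$2r$ and length at least
$\lfloor\sqrt[2r]{\log n}/6^r\rfloor$. They deduced a problem kernel for
deciding whether a hypergraph with $m$~hyperedges has an $r$-outerplanar
support. We derive both theorems from one short lemma, which splits a disk
along a Sperner triangle and three shortest paths. The proof is
self-contained and needs neither induction on the layers nor branch
decompositions. It also improves the length of the sequence to
$\log n/(2r^2\log(6r))$, which is optimal up to a factor depending on~$r$,
and it gives a smaller kernel.
\end{abstract}

\section{Introduction}

A graph~$G$ \emph{supports} a hypergraph~$\Hyp$ if the two have the same
vertices and every hyperedge of~$\Hyp$ induces a connected subgraph of~$G$.
We then call $G$ a \emph{support} of~$\Hyp$. Supports always exist, and the
difficulty lies in finding one from a prescribed class of graphs.

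\paragraph{Planar supports.}
The hypergraphs with a planar support are those that can be drawn by giving
each vertex a face of a plane subdivision so that each hyperedge occupies a
connected region~\cite{JP87,KKS08}. We consider the following version of the
recognition problem, in which the support may have only few layers.

\medskip
\noindent\PS\\
\emph{Input:} A hypergraph~$\Hyp$ with $m$~hyperedges and an integer~$r\ge1$.\\
\emph{Question:} Is some $r$-outerplanar graph a support of~$\Hyp$?\\
\emph{Parameter:} $m+r$.

\paragraph{Known results.}
Recognizing hypergraphs with a planar support is NP-complete~\cite{JP87},
even for linear 3-uniform hypergraphs~\cite{Dev26}, and \PS{} is NP-complete
already for $r=2$~\cite{BKMSV11}. Van Bevern, Kanj, Komusiewicz, Niedermeier,
and Sorge~\cite{BKKNS15} showed that \PS{} has a problem kernel. Their main
structural theorem says that large $r$-outerplanar triangulated disks contain
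long \emph{well-formed separator sequences}. These consist of nested
separators that are all induced paths or all induced cycles and that meet the
layers in the same way. Their proof is an induction on~$r$. It distinguishes
whether a large block remains when the outer layer is deleted, and both
branches require an extensive case analysis.

The same authors later gave a second proof of the kernel~\cite{BKKNS24}, the
simplest earlier one that we know of. It takes its separators from sphere-cut
branch decompositions, whose existence rests on the work of Seymour and
Thomas~\cite{ST94}. We know of no second proof of the structural theorem.

\paragraph{Contributions.}
We reprove both the structural theorem \cite[Theorem~3.2]{BKKNS15} and the
kernel \cite[Theorem~4.7]{BKKNS15}, with better bounds. We add a root in the
outer face and study \emph{cells}: disks bounded by an induced cycle that
consists of two vertical paths of a breadth-first search tree and two edges.
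The key step, Lemma~\ref{lem:split}, shows that a cell splits into one face
and fewer than $6r$ smaller cells. Always moving to the fullest one gives
logarithmically many nested cells. Each of the two theorems then follows by
one application of the pigeonhole principle.

Several ingredients are borrowed. Separators made of two shortest paths go
back to Lipton and Tarjan~\cite{LT79}, and Biedl~\cite{Bie15} applied them to
$r$-outerplanar graphs. Splitting a disk along a Sperner triangle and three
vertical paths, a \emph{tripod}, is the technique of Pilipczuk and
Siebertz~\cite{PS21} and of Dujmovi\'c et al.~\cite{DJMMUW20}. The plan for
the kernel, namely to glue separators with equal signatures and then to
reattach twins, is that of~\cite{BKKNS15}. What makes the present proof work
is the choice of the Sperner coloring: two of the three colors appear on just
one boundary vertex each. As a result, each new region is again bounded by
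only two vertical paths, and it contains all chords of its own boundary.

Section~\ref{sec:wfss} states the structural results and treats gluing,
Section~\ref{sec:kernel} derives the kernel, and Section~\ref{sec:construct}
constructs the separators.

\section{Preliminaries}

\paragraph{Graphs.}
Graphs are finite and simple, and logarithms have base two. A
\emph{triangulation} is a graph embedded in the sphere with every face bounded
by a triangle. Every planar graph on at least three vertices can be extended
to a triangulation by adding edges. The word \emph{disk} on its own means a
closed topological disk.

\paragraph{\boldmath $r$-Outerplanar disks.}
The \emph{layers} $L_1,L_2,\dots$ of a plane graph are obtained by peeling:
$L_i$ consists of the vertices on the outer face once $L_1,\dots,L_{i-1}$ have
been deleted. A graph is \emph{$r$-outerplanar} if some embedding of it has at
most $r$~layers. A \emph{triangulated disk} is a plane graph whose outer face
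is bounded by a cycle and whose inner faces are triangles. Calling a
triangulated disk $r$-outerplanar refers to its given embedding.

It is convenient to replace layers by distances. A planar graph is
\emph{$r$-rooted} if it has a distinguished vertex~$\rho$, the \emph{root},
such that every vertex is at distance at most~$r$ from~$\rho$. This distance
is the \emph{level} of the vertex. The following translation is standard
(compare~\cite{Bie15}).

\begin{lemma}\label{lem:root}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $G$ is $r$-rooted, then $G-\rho$ is $r$-outerplanar.
\item Every $r$-outerplanar graph is a spanning subgraph of $G-\rho$ for some
$r$-rooted graph~$G$.
\item Joining a new vertex~$\rho$ to the outer cycle of an $r$-outerplanar
triangulated disk gives an $r$-rooted triangulation in which $L_i$ is the set
of vertices of level~$i$.
\end{enumerate}
\end{lemma}

\begin{proof}
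Take a plane graph, and let $O$ be the outer face after deleting
$U=L_1\cup\dots\cup L_i$, where $i\ge1$. First, \emph{every neighbor of~$U$
lies in $U\cup L_{i+1}$}, because the deleted edges lie in~$O$. Second,
\emph{every $v\in L_{i+1}$ shares an inner face with a vertex of~$U$}. Indeed,
some face $f\subseteq O$ of the original graph is incident with~$v$. It is an
inner face since $v\notin L_1$. So $f\ne O$, and a vertex on the boundary
of~$f$ must have been deleted.

For~(a), embed $G$ with $\rho$ on the outer face. By the first fact and
induction, a vertex of level~$i\ge1$ lies in the first $i$~layers of $G-\rho$.
For~(b), join a new vertex~$\rho$ to all of~$L_1$. In each inner face, add a
vertex adjacent to all vertices of the face, and contract it into one of them
with least layer index. The result is planar, and by the second fact every
vertex outside~$L_1$ now has a neighbor in an earlier layer. In~(c), vertices
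on a common inner face are already adjacent, so the two facts show that level
and layer index agree.
\end{proof}

In an $r$-rooted graph we fix, for each $v\ne\rho$, a neighbor whose level is
smaller by one, the \emph{parent} of~$v$. A path $(u_0,\dots,u_k)$, $k\ge0$,
is \emph{vertical} if each $u_{i-1}$ is the parent of~$u_i$. Its \emph{upper
end} is~$u_0$ and its \emph{lower end} is~$u_k$. The levels of adjacent
vertices differ by at most one, so vertical paths are induced.

\paragraph{Hypergraphs.}
Let $\Hyp=(\Ver,\Ed)$ be a hypergraph and $m=|\Ed|$. Vertices that belong to
the same hyperedges are \emph{twins}. This partitions $\Ver$ into at most
$2^m$ \emph{twin classes}. For $W\subseteq\Ver$, the hypergraph $\Hyp[W]$ has
vertex set~$W$ and hyperedges $e\cap W$ for $e\in\Ed$. We regard the empty
graph as connected.

\paragraph{Parameterized complexity.}
A \emph{problem kernel} is an equivalent instance, computed in polynomial
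time, whose size and parameter are bounded by a computable function of the
original parameter. A decidable problem with a kernel is fixed-parameter
tractable.

\section{Well-formed separator sequences}\label{sec:wfss}

We recall the definition from~\cite{BKKNS15}, keeping its numbering of the
properties.

\begin{definition}[Well-formed separator sequence]\label{def:wfss}
Let $G=(V,E)$ be a plane graph. Triples $(A_i,S_i,B_i)$, $1\le i\le t$, of
vertex sets form a \emph{well-formed separator sequence} of \emph{length}~$t$
and \emph{width}~$p$ if the following hold for all admissible indices.
\begin{enumerate}[label=(\roman*)]
\item $A_i\cup B_i=V$.
\item No edge joins $A_i\setminus B_i$ to $B_i\setminus A_i$.
\item $S_i=A_i\cap B_i$ and $|S_i|=p$.
\item $A_i\subsetneq A_{i+1}$ and $B_i\supsetneq B_{i+1}$.
\item Either
  \begin{enumerate}[label=(\alph*)]
  \item every $S_i$ induces a path $(v_{i,1},\dots,v_{i,p'})$ with both ends
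  in~$L_1$, or
  \item $L_1\subseteq A_1$, and there are vertices $v^*,v^\dagger$, possibly
  equal, such that every $S_i$ induces a cycle
  $(v^*,v_{i,1},\dots,v_{i,p'},v^\dagger)$ and $v^*,v^\dagger$ lie in the
  first layer that meets~$S_i$.
  \end{enumerate}
\item $v_{i,k}=v_{j,\ell}$ implies $k=\ell$.
\item No layer contains more than two vertices of~$S_i$.
\item $v_{i,k}$ and $v_{j,k}$ belong to the same layer.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:wfss}
Every $r$-outerplanar triangulated disk with $n$~vertices has a well-formed
separator sequence of width at most~$2r$ and length at least
\[
  \frac{\log n}{2r^2\log(6r)}.
\]
Such a sequence can be computed in polynomial time.
\end{theorem}

This implies the length $t_0=\lfloor\sqrt[2r]{\log n}/6^r\rfloor$ obtained
in~\cite{BKKNS15}. Indeed, if $t_0\ge1$, then
$\log n\ge(6^rt_0)^{2r}\ge6^{2r^2}t_0$, whereas
$2r^2\log(6r)\le6r^3\le6^{2r^2}$.

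The separators of Theorem~\ref{thm:wfss} combine two features that occur
separately in the literature. Fundamental cycles of a breadth-first search
tree~\cite{LT79,Bie15} meet each level at most twice, but they may have
chords. Tree decompositions of triangulations whose separators are induced
cycles are studied in~\cite{HHHW26,MSU26}, but being induced does not control
how a cycle meets the levels. The next definition asks for both features. For
the rest of this section, $G$ is an $r$-rooted triangulation.

\begin{definition}[Lens, cell]
A \emph{lens} is a cycle formed by two disjoint vertical paths, an edge
joining their upper ends, and an edge joining their lower ends. A \emph{cell}
is a disk~$D$ that is bounded by an induced lens~$\partial D$ and does not
have $\rho$ in its interior. We write $I(D)$ for the set of vertices in the
interior of~$D$.
\end{definition}

Let $a$ and~$b$ be the least and the greatest level on~$\partial D$. A lens
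has at most two vertices on each level, so $a<b$. The two upper ends have
level at most $a+1$, and the two lower ends have level at least $b-1$. The
\emph{top} of~$D$ is the set of vertices of level~$a$ on~$\partial D$. It is a
single vertex or consists of the two upper ends.

We always traverse $\partial D$ with $D$ on the right. We number its vertices
$v_0,\dots,v_q$ in this order so that $v_0$ is in the top and the other top
vertex, if there is one, is~$v_q$. Their levels then read
\begin{equation}\label{eq:profile}
  a,\ a+1,\ \dots,\ b,\ [b],\ b-1,\ \dots,\ a+1,\ [a],
\end{equation}
where the bracketed entries may be absent. We call this sequence the
\emph{profile} of~$D$.

\begin{observation}\label{obs:cell}
Cells have at most $2r^2$ different profiles. If $D$ is a cell whose top has
level~$a$, then every vertex of $I(D)$ has level greater than~$a$, and no
vertex outside $I(D)$ has its parent in~$I(D)$.
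\end{observation}

\begin{proof}
We have $0\le a<b\le r$, and level~$0$ cannot occur twice. This leaves at most
$2r+4\binom r2=2r^2$ profiles. The vertical path from a vertex of~$I(D)$ up
to~$\rho$ meets~$\partial D$, so that vertex has level greater than~$a$. A
vertex outside~$D$ has no neighbor in~$I(D)$. A vertex on~$\partial D$ either
has its parent on~$\partial D$ or is an upper end, and the parent of an upper
end has level at most~$a$.
\end{proof}

Both the kernel and Theorem~\ref{thm:wfss} come from the following statement.
Its proof is in Section~\ref{sec:construct}.

\begin{theorem}\label{thm:chain}
If $G$ has $n$~vertices besides the root, then there are cells
$D_1\supset\dots\supset D_h$ with $I(D_1)\supsetneq\dots\supsetneq I(D_h)$ and
$h\ge\log n/\log(6r)$.
\end{theorem}

\paragraph{Gluing two cells.}
Let $D\supset D'$ be cells with the same profile and with boundaries
$(v_0,\dots,v_q)$ and $(v'_0,\dots,v'_q)$. Remove the interior of~$D$ from the
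sphere and fill the hole with a copy of~$D'$, identifying each $v'_k$
with~$v_k$. Denote the resulting embedded graph by $G(D\circ D')$. Since both
boundaries are induced, this graph is simple and contains $G-I(D)$. Its
remaining vertices are those of~$I(D')$.

\begin{lemma}\label{lem:glue}
$G(D\circ D')$ is $r$-rooted.
\end{lemma}

\begin{proof}
The graph is planar and contains~$\rho$. Label each of its vertices by its
level in~$G$. It suffices to show that each $v\ne\rho$ has a neighbor with a
smaller label. If $v\notin I(D)$, then its parent is still such a neighbor by
Observation~\ref{obs:cell}. If $v\in I(D')$, then the edge to its parent lies
in~$D'$ and is copied. Here a parent~$v'_k$ is replaced by~$v_k$, which has
the same level.
\end{proof}

\section{Application: A problem kernel for Planar Support}\label{sec:kernel}

Fix an instance $\Hyp=(\Ver,\Ed)$, $r$ of \PS{}, and put
\[
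  s=2r^2\bigl(2\cdot(2r+1)!\bigr)^m,\qquad N=(6r)^s.
\]
We show that $N$ vertices from each twin class are enough.

\begin{definition}[Solution, representative set]
A \emph{solution} for $W\subseteq\Ver$ is an $r$-rooted graph~$G$ on
$W\cup\{\rho\}$, where $\rho\notin\Ver$, such that $G[e\cap W]$ is connected
for each $e\in\Ed$. The set $W$ is \emph{representative} if it meets every
twin class.
\end{definition}

By Lemma~\ref{lem:root}, $W$ has a solution if and only if $\Hyp[W]$ has an
$r$-outerplanar support.

\begin{definition}[Signature]
Let a triangulation~$G$ be a solution for~$W$, and let $D$ be a cell with
boundary $(v_0,\dots,v_q)$. The \emph{signature} of~$D$ consists of
\begin{itemize}
\item the profile of~$D$,
\item the number of twin classes that meet $W\setminus I(D)$, and
\item for each $e\in\Ed$, the set of pairs $(k,\ell)$ such that some path of
$G[e\cap W]$ contained in~$D$ joins $v_k$ to~$v_\ell$. In particular, $(k,k)$
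is in this set exactly when $v_k\in e$.
\end{itemize}
\end{definition}

There are at most $s$~signatures. The first two items take at most $2r^2$ and
$2^m$ values. For the third, list the at most $2r$ boundary vertices other
than~$\rho$. For the $k$-th of them, record $0$ if it is not in~$e$, and
otherwise the least $j\le k$ such that the $j$-th is joined to it as above.
This record determines the set of pairs for~$e$ and takes at most $(2r+1)!$
values.

\begin{lemma}\label{lem:small}
If $\Ver$ has a solution, then so does some representative set with at most
$N$~vertices.
\end{lemma}

\begin{proof}
Let $W$ be a smallest representative set that has a solution~$G$, and suppose
that $|W|>N$. Adding edges does no harm, so we may assume that $G$ is a
triangulation. Theorem~\ref{thm:chain} gives more than $s$ nested cells. Two
of them, $D\supset D'$, have the same signature. We claim that
$W'=(W\setminus I(D))\cup I(D')$ is representative and that $G'=G(D\circ D')$
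is a solution for it. Since $W'\subsetneq W$, this is a contradiction.

The sets $W\setminus I(D)\subseteq W\setminus I(D')$ meet equally many twin
classes, and hence the same ones. All other twin classes meet~$I(D')$. So $W'$
is representative. By Lemma~\ref{lem:glue}, $G'$ is $r$-rooted.

Now let $e\in\Ed$, and recall that $v_k\in e$ if and only if $v'_k\in e$. If
$e$ avoids both boundaries, then the connected graph $G[e\cap W]$ lies outside
$D$, inside~$D'$, or between the boundaries. Gluing therefore keeps it
unchanged or removes it entirely.

Otherwise $e$ meets both boundaries. In $G[e\cap W]$, every vertex
outside~$D$ has a path to~$\partial D$ avoiding~$I(D)$, and every vertex
of~$I(D')$ has a path to~$\partial D'$ within~$D'$. These paths, or their
copies, connect every vertex of $G'[e\cap W']$ to~$\partial D$. It remains to
connect any two vertices of~$e$ on~$\partial D$. Take a path between them in
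$G[e\cap W]$ and cut it at its vertices on~$\partial D$. A piece that avoids
$I(D)$ is present in~$G'$. Any other piece runs within~$D$ from some $v_k$ to
some~$v_\ell$. Since the signatures agree, a path of $G[e\cap W]$ within~$D'$
joins $v'_k$ to~$v'_\ell$. Its copy in $G'[e\cap W']$ replaces the piece.
\end{proof}

\begin{lemma}\label{lem:twins}
If a representative set~$W$ has a solution, then so does every set $W'$ with
$W\subseteq W'\subseteq\Ver$.
\end{lemma}

\begin{proof}
Add the vertices $u\in W'\setminus W$ one at a time. Choose a twin $v\in W$
of~$u$, and join $u$ to~$v$ and to the parent of~$v$, drawing the two new
edges alongside the edge between these vertices. The graph stays planar, and
$u$ gets the level of~$v$. Every hyperedge containing~$u$ also contains its
neighbor~$v$, so it stays connected.
\end{proof}

\begin{theorem}\label{thm:kernel}
For \PS, a problem kernel with at most $2^mN$ vertices can be computed in
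linear time. In particular, \PS{} is fixed-parameter tractable with
parameter $m+r$.
\end{theorem}

\begin{proof}
Obtain $K\subseteq\Ver$ by keeping $\min\{N,|T|\}$ vertices from each twin
class~$T$, and output $\Hyp[K]$ and~$r$. Then $|K|\le2^mN$. If $K$ has a
solution, then so does~$\Ver$ by Lemma~\ref{lem:twins}. Conversely, if $\Ver$
has a solution, take the set~$W$ from Lemma~\ref{lem:small}. After permuting
the vertices within each twin class we have $W\subseteq K$, so $K$ has a
solution by Lemma~\ref{lem:twins}.

The twin classes are found in linear time by refining the partition
$\{\Ver\}$ with one hyperedge after another~\cite{HPV99}. The computation
of~$N$ can be stopped as soon as a value exceeds~$|\Ver|$. Finally, the kernel
can be solved by exhaustive search.
\end{proof}

Since $(2r+1)!\le2^{1+2+\dots+2r}=2^{2r^2+r}$, we have
$\log N\le6r^3\cdot2^{m(2r^2+r+1)}$. The corresponding exponent is
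$6^{2r^2}\cdot2^{2rm(r^2+r+1)}$ in~\cite{BKKNS15} and
$6r(r+1)^{32r^2+8r}\cdot2^{m(2r^2+r+1)}$ in~\cite{BKKNS24}. So
Theorem~\ref{thm:kernel} implies both earlier bounds.

\section{Constructing well-formed separator sequences}\label{sec:construct}

We first split a single cell, then iterate to obtain Theorem~\ref{thm:chain},
and finally read off Theorem~\ref{thm:wfss}.

\subsection{Splitting a cell}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05,>=stealth,
  dot/.style={circle,fill,inner sep=1.5pt}]
  \coordinate (xp) at (-0.45,-0.75);
  \coordinate (yp) at (0.55,-0.65);
  \coordinate (zp) at (-0.1,0.3);
  \draw (0,0) circle (2.3);
  \draw[fill=black!12] (xp)--(yp)--(zp)--cycle;
  \draw[ultra thick,->,shorten >=2pt] (185:2.3) arc (185:255:2.3) -- (xp);
  \draw[ultra thick,->,shorten >=2pt] (80:2.3) arc (80:-75:2.3) -- (yp);
  \draw[ultra thick,->,shorten >=2pt] (100:2.3) arc (100:160:2.3) -- (zp);
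  \foreach \t in {80,100,160,185,255,285} \node[dot] at (\t:2.3) {};
  \node[dot,label=left:$x'$] at (xp) {};
  \node[dot,label=right:$y'$] at (yp) {};
  \node[dot,label=above right:$z'$] at (zp) {};
  \node at (255:2.6) {$x$};
  \node at (285:2.6) {$y$};
  \node at (160:2.6) {$z$};
  \node at (220:2.7) {$P_1$};
  \node at (0:2.7) {$P_2$};
  \node at (130:2.7) {$P_3$};
  \node at (0,-0.38) {$F$};
  \node at (0.02,-1.5) {$R_{12}$};
  \node at (-1.4,-0.3) {$R_{13}$};
  \node at (0.9,1.05) {$R_{23}$};
\end{tikzpicture}
\caption{The proof of Lemma~\ref{lem:split}. The three vertical paths are bold
and point to their lower ends. Thin lines are single edges. Each region
touches only two of the three paths.}
\label{fig:split}
\end{figure}

\begin{lemma}\label{lem:split}
In an $r$-rooted triangulation, every cell~$D$ with $I(D)\neq\emptyset$
contains a cell~$D'$ with
\[
  I(D')\subsetneq I(D)\qquad\text{and}\qquad
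  |I(D)|+1\le6r\,\bigl(|I(D')|+1\bigr).
\]
\end{lemma}

\begin{proof}
Let $P$ and~$Q$ be the vertical paths of~$\partial D$, with lower ends $x$
and~$y$. Figure~\ref{fig:split} shows the construction.

\smallskip
\emph{The tripod.}
The \emph{foot} of a vertex in~$D$ is the first vertex of~$\partial D$ on its
vertical path up to~$\rho$. Give the vertex color~1 if its foot is~$x$,
color~2 if its foot is~$y$, and color~3 otherwise. Some face~$F$ in~$D$ has
all three colors, by Sperner's parity argument. Namely, count the incidences
between faces in~$D$ and edges with colors 1 and~2. The only such edge
on~$\partial D$ is~$xy$, so the count is odd, but a face that misses a color
contributes zero or two.

Let $x',y',z'$ be the vertices of~$F$, with feet $x,y,z$. By symmetry, assume
that $z$ lies on~$P$, and hence strictly above~$x$. Let $X,Y,Z$ be the
vertical paths from $x,y,z$ down to $x',y',z'$. They lie in~$D$, are pairwise
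disjoint, and meet~$\partial D$ only in their upper ends. Define three
disjoint vertical paths, which together cover the vertices of~$\partial D$:
\begin{itemize}
\item $P_1$ is the part of~$P$ strictly below~$z$, continued by~$X$;
\item $P_2$ is $Q$, continued by~$Y$;
\item $P_3$ is the part of~$P$ down to~$z$, continued by~$Z$.
\end{itemize}
The face $F$ and the paths $X,Y,Z$ cut the rest of~$D$ into three closed
regions: $R_{12}$ between $X$ and~$Y$, $R_{13}$ between $P_1$ and~$Z$, and
$R_{23}$ between $P_2$ and~$P_3$. Thus $R_{ij}$ is bounded by a subpath
of~$P_i$, a subpath of~$P_j$, an edge of~$\partial D$ joining their upper
ends, and an edge of~$F$ joining their lower ends. It is a disk, unless both
subpaths are single vertices, in which case it is just an edge. It contains no
vertex of the third path.

\smallskip
\emph{The smaller cells.}
Call the edges between $P_i$ and~$P_j$ the \emph{rungs} of~$R_{ij}$. Every
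rung lies in~$D$, because $\partial D$ is induced. It does not pass
through the face~$F$, and each of the other two regions avoids one of its
ends. Hence \emph{all rungs of~$R_{ij}$ lie in~$R_{ij}$}.

Since they do not cross, the rungs are linearly ordered. From one rung to the
next, at least one end moves down its path and neither end moves up. The
paths $P_i$ and~$P_j$ have at most $2r+1$ vertices together, so there are at
most $2r$~rungs. If $R_{ij}$ is a disk, they cut it into at most $2r-1$ disks,
each bounded by a lens formed by two consecutive rungs and two vertical paths.
Such a lens is induced: vertical paths have no chords, so a chord would be a
rung strictly between two consecutive ones. These disks lie in~$D$, so they
are cells.

\smallskip
\emph{Counting.}
We have divided~$D$ into~$F$ and at most $6r-3$ cells. At least one of
$x',y',z'$ is in~$I(D)$. Otherwise the induced cycle~$\partial D$ would be the
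triangle $x'y'z'$, and $I(D)$ would be empty. So there is at least one new
cell, and each new cell misses this vertex in its interior. Let $D'$ be a new
cell with the most interior vertices. Every vertex of~$I(D)$ is interior to a
new cell or lies on $X$, $Y$, or~$Z$, and each of these paths contains at most
$r$~vertices of~$I(D)$. Hence $|I(D)|\le3r+(6r-3)\,|I(D')|$, which implies the
claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chain}}

Take a face $\rho uv$ at the root. Its boundary is an induced lens with
vertical paths $(\rho,u)$ and~$(v)$. So the complement of this face is a
cell~$D_1$ with $|I(D_1)|=n-2$. Apply Lemma~\ref{lem:split} repeatedly to get
cells $D_1\supset\dots\supset D_h$, stopping when $I(D_h)=\emptyset$. Then
$n-1=|I(D_1)|+1\le(6r)^{h-1}$, and thus $n\le(6r)^h$. \qed

\subsection{Proof of Theorem~\ref{thm:wfss}}

Let $V$ be the vertex set of the triangulated disk. Add a root~$\rho\notin V$
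as in Lemma~\ref{lem:root}(c), so that layers become levels. By
Theorem~\ref{thm:chain} and Observation~\ref{obs:cell}, there are
$t\ge\log n/(2r^2\log(6r))$ cells $D_1\supset\dots\supset D_t$ that have the
same profile and strictly decreasing sets~$I(D_i)$. Put
\[
  A_i=V\setminus I(D_i),\qquad S_i=V\cap\partial D_i,\qquad
  B_i=S_i\cup I(D_i).
\]
The common profile gives all $S_i$ the same size $p\le2r$ and at most two
vertices in each layer. Together with the Jordan curve theorem, this yields
(i), (ii), (iii), and~(vii). Since $I(D_i)\supsetneq I(D_{i+1})$, we have
$A_i\subsetneq A_{i+1}$. Also $B_i\supseteq B_{i+1}$, strictly so because
$|B_i|=p+|I(D_i)|$. This is~(iv).

For the remaining properties, note that \emph{an edge common to two of the
boundaries is traversed in the same direction by both}. This holds because
nested disks lie on the same side of such an edge.

Let $a$ be the least level in the profile. By Observation~\ref{obs:cell}, the
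only vertices of level~$a$ in~$D_1$ are those of its top. So all the cells
have the same top. If it has two vertices, then the edge between them is
traversed in the same direction on every boundary. Hence the numbered boundary
of~$D_i$ reads
\[
  (v^*,v_{i,1},\dots,v_{i,p'})\qquad\text{or}\qquad
  (v^*,v_{i,1},\dots,v_{i,p'},v^\dagger),
\]
where the top is $\{v^*\}$ or $\{v^*,v^\dagger\}$ for all~$i$. In the first
case set $v^\dagger=v^*$. The common profile now gives~(viii).

If $a=0$, then $v^*=\rho$. Deleting it from the induced cycle~$\partial D_i$
leaves an induced path with both ends in~$L_1$, so (v)(a) holds. If $a\ge1$,
then $S_i$ induces the cycle~$\partial D_i$. Moreover, no vertex of~$L_1$ is
in~$I(D_1)$, by Observation~\ref{obs:cell}. So (v)(b) holds.

For~(vi), suppose that $u=v_{i,k}=v_{j,\ell}$ with $k<\ell$. Then the level
of~$u$ exceeds~$a$ and occurs twice in the profile. By~\eqref{eq:profile}, on
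each of the two boundaries $u$ has exactly one neighbor of smaller level. It
precedes $u$ on~$\partial D_i$ and follows $u$ on~$\partial D_j$. But these
two neighbors are the same vertex. If the top is $\{v^*\}$ and $u$ has level
$a+1$, both are~$v^*$. Otherwise $u$ is not an upper end in either lens, and
both are the parent of~$u$. So a common edge is traversed in opposite
directions, a contradiction.

The construction consists of one breadth-first search and at most $n$
applications of Lemma~\ref{lem:split}, so it takes polynomial time. \qed

\section{Conclusion}

The dependence on~$n$ in Theorem~\ref{thm:wfss} cannot be improved. Take a
maximal outerplanar graph whose inner faces form a dual tree of diameter
$O(\log n)$. By (v) and~(vii), each separator of a well-formed sequence is a
vertex or an edge. By~(iv), all but the first and the last have vertices
strictly on both sides, so they are chords of the outer cycle. Nested chords
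correspond to edges on one path of the dual tree, so the sequence has length
$O(\log n)$. We have not determined the best dependence on~$r$. The kernel
remains doubly exponential in~$m$, and it would be interesting to know whether
a singly exponential number of twins suffices for each fixed~$r$.

\end{document}
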